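\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Bounded width for infinite algebras in congruence $n$-permutable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a finite idempotent algebra, local consistency guarantees that a constraint satisfaction instance has a solution exactly when the algebra generates a congruence meet-semidistributive variety. For infinite algebras this fails, already for a semilattice. We prove that in congruence $n$-permutable varieties it holds with no finiteness assumption. We also characterize the idempotent varieties that are both $n$-permutable and meet-semidistributive by the existence of constant tuples in linked relations.
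\end{abstract}

\section{Introduction}

An \emph{instance} over a variety $\var V$ consists of a finite set of variables, an algebra $\alg A_x\in\var V$ for each variable $x$, and finitely many constraints. A constraint $C$ has a set of variables $S_C$, its \emph{scope}, and a nonempty subuniverse $R_C\leq\prod_{x\in S_C}\alg A_x$. A \emph{solution} is an assignment whose restriction to each $S_C$ lies in $R_C$. The instance is \emph{$(2,3)$-minimal} if
\begin{itemize}
\item every set of at most three variables is contained in a scope, and
\item for every set $W$ of at most two variables, all the relations $R_C$ with $W\subseteq S_C$ have the same projection to $W$.
\end{itemize}
The bounded width theorem of Barto and Kozik, in the sharp form due to Barto and to Bulatov, determines when this local condition yields a solution in a finite algebra. We abbreviate congruence meet- and join-semidistributivity by $SD(\wedge)$ and $SD(\vee)$.

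\begin{theorem}[\cite{BK,Barto,Bulatov}]
\label{finite}
A finite idempotent algebra $\alg A$ generates an $SD(\wedge)$ variety if and only if every $(2,3)$-minimal instance with all domains equal to $\alg A$ has a solution.
\end{theorem}

In particular, over such an algebra, subuniverses of a finite power that have the same binary projections must intersect. This intersection property was introduced by Valeriote~\cite{Valeriote}.

The proofs of Theorem~\ref{finite} repeatedly shrink the domains, and they terminate because the domains are finite. The statement itself needs finiteness: local consistency does not solve the constraints preserved by a semilattice operation on $\Q$, as shown by Bodirsky and K\'ara~\cite{BodirskyKara}. This raises the following question.

\begin{question}
\label{main-question}
Over which idempotent varieties does every $(2,3)$-minimal instance have a solution?
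\end{question}

For instances with binary constraints over arbitrary algebras, Bergman~\cite{Bergman} showed that a majority term suffices. Barto, Kozik, Tan and Valeriote~\cite{BKTV} showed that a $4$-ary near unanimity term suffices. In both cases every tuple of every constraint extends to a solution. Another line of work treats $\omega$-categorical templates, where finitely many orbits replace the finite domain; see~\cite{MNPW,NPW}. We answer Question~\ref{main-question} for all congruence $n$-permutable varieties.

\subsection{Congruence $n$-permutability}
\label{facts}

By Hagemann and Mitschke~\cite{HM}, an $n$-permutable variety has ternary terms $p_1,\ldots,p_n$ and binary terms $q_0,\ldots,q_n$ such that $q_0(x,y)=x$, $q_n(x,y)=y$ and
\begin{equation}
\label{hm}
p_i(x,y,y)=q_{i-1}(x,y),\qquad p_i(x,x,y)=q_i(x,y)\qquad(1\leq i\leq n).
\end{equation}
We also use the following known facts.
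\begin{enumerate}[(F1)]
\item A variety is $SD(\wedge)$ if and only if none of its members has a nonzero abelian congruence. This is an idempotent Maltsev condition~\cite{KS,Lip98}.
\item An $n$-permutable variety satisfies a nontrivial congruence identity~\cite{Lip95}.
\item A variety with a nontrivial congruence identity has a weak difference term \cite[Corollary 4.12]{KS}, so the classes of its abelian congruences are affine. If it is $SD(\wedge)$, then it is $SD(\vee)$ \cite[Theorem 8.5]{KK}.
\end{enumerate}
Hence, in an $n$-permutable $SD(\wedge)$ variety, congruences satisfy
\begin{equation}
\label{sd}
\alpha\vee\beta=\alpha\vee\gamma=1\quad\Longrightarrow\quad\alpha\vee(\beta\wedge\gamma)=1.
\end{equation}

\subsection{The results}

\begin{theorem}
\label{main}
For an idempotent $n$-permutable variety $\var V$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\var V$ is $SD(\wedge)$.
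\item Every $(2,3)$-minimal instance over $\var V$ has a solution.
\item There is $k\geq2$ such that, for every $\alg A\in\var V$, any two nonempty subuniverses of $\alg A^{k+1}$ with the same $k$-ary projections intersect.
\end{enumerate}
\end{theorem}

The implication from (1) to (2) holds for non-idempotent varieties too, since both hypotheses pass to the idempotent reduct. It applies, for example, to implication algebras, which have no near unanimity term~\cite{Mitschke}, and to Polin's variety, which is not congruence modular~\cite{DF}.

A subdirect binary relation is \emph{linked} if it is connected as a bipartite graph. A subdirect relation is \emph{pairwise linked} if its projection to any two distinct coordinates is linked.

\begin{theorem}
\label{constant}
An idempotent variety $\var V$ is $SD(\wedge)$ and $n$-permutable for some $n$ if and only if, for all $\alg A\in\var V$ and $m\geq2$, every pairwise linked subdirect relation $R\leq\alg A^m$ contains a constant tuple.
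\end{theorem}

We prove the easy implications first. In Theorem~\ref{main}, item (2) gives (3) with $k=2$. Suppose that $\var V$ is idempotent, satisfies a nontrivial congruence identity, and is not $SD(\wedge)$. By (F1) and (F3), a class of some abelian congruence is a nontrivial affine algebra $\alg M\in\var V$. Its operations are linear combinations in a module with coefficients summing to $1$. Pick a nonzero $a\in M$. The equations
\[
x_1+\cdots+x_{k+1}=0\qquad\text{and}\qquad x_1+\cdots+x_{k+1}=a
\]
define disjoint subuniverses with full $k$-ary projections. So (3) implies (1). Moreover, the equation $x_1+x_2-x_3-x_4=a$ defines a pairwise linked relation with no constant tuple.

If an idempotent variety is not $n$-permutable for any $n$, then it is interpretable in distributive lattices~\cite{VW}, so it contains a reduct of $(\Q,\min,\max)$. The relation $<$ is compatible, subdirect and linked, and has no constant tuple. This completes the backward implication of Theorem~\ref{constant}.

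\subsection{Outline}

In Section~\ref{faces} we prove an approximate fixed point theorem for groups acting on algebras in $n$-permutable varieties. It takes the place of the finite absorption theorem~\cite{Absorption}. Section~\ref{tuples} applies it to a free group and finishes Theorem~\ref{constant}. Section~\ref{solving} finishes Theorem~\ref{main}. Section~\ref{counter} shows that every variety answering Question~\ref{main-question} is $SD(\vee)$, and Section~\ref{further} states what remains open.

\section{Almost invariant faces}
\label{faces}

In this section all algebras are idempotent and satisfy~\eqref{hm}. A \emph{tolerance} is a reflexive symmetric compatible binary relation. For a binary relation $T$, we write $T^l$ for its $l$-fold composition, and call $U$ a \emph{$T$-clique} if $U\times U\subseteq T$. Groups act by automorphisms.

By \emph{saturated} we mean $\aleph_1$-saturated. Every structure has a saturated elementary extension. In such an extension, a countable set of formulas with parameters, in countably many variables, is satisfiable whenever all its finite subsets are.

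We need two simple facts. If $R\leq\alg B^k$ and $U\subseteq B$, then
\begin{equation}
\label{idem}
U^k\subseteq R\quad\Longrightarrow\quad\Sg(U)^k\subseteq R,
\end{equation}
since idempotence lets us enlarge one coordinate at a time. Next, every reflexive $T\leq\alg B^2$ satisfies
\begin{equation}
\label{short}
T^l\subseteq T^n\qquad\text{for all }l.
\end{equation}
This is from~\cite{HM}: if $a_0,\ldots,a_{n+1}$ is a $T$-walk, then the elements $q_i(a_i,a_{i+1})$ for $0\leq i\leq n$ form a shorter $T$-walk with the same ends.

\subsection{Totally reflexive relations}

\begin{lemma}
\label{insertion}
Let a group $\Gamma$ act on $\alg B$. Let $k\geq3$, and let $R\leq\alg B^k$ contain every tuple with two equal entries. Then for every finite $F\subseteq\Gamma$ there is $u\in B$ with $(Fu)^k\subseteq R$.
\end{lemma}

\begin{proof}
A \emph{letter} is a pair $(i,y)$ with $0\leq i\leq n$ and $y\in B$. Its \emph{rank} is $i$, and it acts on $B$ by $x\mapsto q_i(x,y)$. A word acts by applying its letters from left to right. The group acts on letters, and hence on words, by $g(i,y)=(i,gy)$.

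Call a $k$-tuple of words \emph{basic} if, for some $i\geq1$, $y\in B$ and distinct positions $j,j',j''$, it has the letter $(i,y)$ at $j$, the letter $(i-1,y)$ at $j'$ and $j''$, and empty words elsewhere. Acting coordinatewise, a basic tuple preserves $R$. Indeed, given $r\in R$, obtain $r'$ by changing the entries at $j',j''$ to $y$, and $r''$ by changing the entries at $j,j',j''$ to $y$. Then $r',r''\in R$, and by~\eqref{hm} the image of $r$ is $p_i(r,r',r'')$.

Call a coordinatewise concatenation of basic tuples \emph{admissible}. Admissible tuples preserve $R$. A basic tuple contributes at most one letter to each word, which gives the following.
\begin{itemize}
\item[$(*)$] Any letter of rank $i\geq1$ can be inserted at any place in any word of an admissible tuple. Admissibility is kept by inserting letters of rank $i-1$ into two other words.
\end{itemize}
Let $v|_i$ denote the word $v$ with all letters of rank less than $i$ deleted.

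\begin{claim}
For each $i=n,\ldots,1$ there is a word $w$ containing a letter of rank $n$ with the following property. For every $(g_1,\ldots,g_k)\in F^k$, some admissible tuple $(v_1,\ldots,v_k)$ satisfies $v_j|_i=g_jw$ for all $j$.
\end{claim}

For $i=n$, take a single letter of rank $n$ as $w$, and use $(*)$ once at each position, starting from the tuple of empty words.

Suppose that $w$ works for $i\geq2$, and fix an admissible tuple for each member of $F^k$. Each of the finitely many words $g_j^{-1}(v_j|_{i-1})$ arises from $w$ by inserting letters of rank $i-1$. Let $w'$ arise from $w$ by making all these insertions, concatenating those that fall into the same gap. Then $g_jw'$ arises from $v_j|_{i-1}$ by inserting letters of rank $i-1$. Make these insertions in $v_j$ using $(*)$. The additional letters have rank $i-2$, so $w'$ works for $i-1$. This proves the claim.

Take $w$ for $i=1$. Letters of rank $0$ act as the identity, so $v_j$ acts in the same way as $g_jw$. Letters of rank $n$ act as constant maps. Hence $w$ acts as a constant map, say with value $u$, and $g_jw$ has the constant value $g_ju$. Applying $(v_1,\ldots,v_k)$ to any member of $R$ gives $(g_1u,\ldots,g_ku)\in R$.
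\end{proof}

A \emph{complex} on $\alg B$ is a family of nonempty finite subsets of $B$, called \emph{faces}, which contains the singletons, is closed under nonempty subsets, and for which each
\[
R_k=\{(b_1,\ldots,b_k):\{b_1,\ldots,b_k\}\text{ is a face}\}
\]
is a subuniverse of $\alg B^k$. The complex is \emph{connected} if the tolerance $R_2$ is a connected graph.

\begin{corollary}
\label{complete}
Let a countable group $\Gamma$ act on $\alg B$, and consider a complex on $\alg B$ with $R_2=B^2$. For every finite nonempty $F\subseteq\Gamma$ there is $u\in B$ such that $Fu$ is a face.
\end{corollary}

\begin{proof}
Regard $\alg B$, the relations $R_k$ and the automorphisms in $\Gamma$ as one structure. The hypotheses and the conclusion are first-order, so we may assume that it is saturated.

We show by induction on $k\geq2$ that some $u$ satisfies $(\Gamma u)^k\subseteq R_k$. The case $k=2$ is given. If $u$ works for $k$, then $D=\Sg(\Gamma u)$ is $\Gamma$-invariant and $D^k\subseteq R_k$ by~\eqref{idem}. So $R_{k+1}\cap D^{k+1}$ contains every tuple over $D$ with two equal entries. By Lemma~\ref{insertion}, every finite part of the condition $(\Gamma u')^{k+1}\subseteq R_{k+1}$ is satisfiable. Saturation provides $u'\in B$ satisfying all of it.
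\end{proof}

\subsection{Connected complexes}

The next lemma is a special case of a theorem of Ol\v s\'ak \cite[Theorem 4.2]{Olsak}. We include a short proof for the terms~\eqref{hm}.

\begin{lemma}
\label{loop}
Let $\sim$ be a symmetric compatible relation on $\alg B$. Suppose that $e_1,e_2,\ldots\in B$ satisfy $e_s\sim e_t$ whenever $s\neq t$. Then $y\sim y$ for some $y$.
\end{lemma}

\begin{proof}
We may assume that the $e_s$ generate $\alg B$. By idempotence, every element is then related to all but finitely many $e_s$. We show by induction on $i$ that there is $y$ with $q_i(e_s,y)\sim y$ for all but finitely many $s$. For $i=0$ any $y$ works, and $i=n$ gives the lemma.

Let $y$ work for $i-1$. Choose $s$ such that $y'=p_i(e_s,y,y)$ satisfies $y'\sim y$, and choose $t\neq s$ with $e_t\sim y$. Put $y''=p_i(e_t,e_t,y')$. Comparing arguments gives $y''\sim y'$. Hence, for every $r\neq t$,
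\[
q_i(e_r,y'')=p_i(e_r,e_r,y'')\sim p_i(e_t,e_t,y')=y''.\qedhere
\]
\end{proof}

\begin{theorem}
\label{fixed}
Let a countable group $\Gamma$ act on $\alg B$ and preserve a connected complex on $\alg B$. For every finite nonempty $F\subseteq\Gamma$ there is $u\in B$ such that $Fu$ is a face.
\end{theorem}

\begin{proof}
Put $T=R_2$. By~\eqref{short}, connectedness means $T^n=B\times B$, which is first-order. So we may again assume that the structure is saturated.

\begin{claim}
Let $S$ be a $\Gamma$-invariant tolerance that is definable in this structure. If some orbit is an $S^2$-clique, then some orbit is an $S$-clique.
\end{claim}

Write $a\sim b$ if $(ga,hb)\in S$ for all $g,h\in\Gamma$. This relation is symmetric and compatible, and we need to find a loop in it. Call $(u_1,\ldots,u_k)$ a \emph{$k$-system} if $\Gamma u_1\cup\cdots\cup\Gamma u_k$ is an $S^2$-clique and $u_s\sim u_t$ for $s\neq t$. A $1$-system exists by assumption.

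Let $\bar u$ be a $k$-system. The group $\Gamma\times\Sym(k)$ acts on $\alg B^k$, with $\Gamma$ acting diagonally and $\Sym(k)$ permuting coordinates. Let $\alg D\leq\alg B^k$ be generated by the orbit of $\bar u$. By~\eqref{idem} and compatibility of $\sim$, every element of $D$ is a $k$-system, and the coordinates of all elements of $D$ together form an $S^2$-clique.

Declare a finite nonempty subset of $D$ to be a face if the first coordinates of its members have a common $S$-neighbor in $B$. This defines a complex on $\alg D$ containing all pairs. Apply Corollary~\ref{complete} to $F'\times\Sym(k)$, where $F'\subseteq\Gamma$ is any finite nonempty set. We obtain a $k$-system $\bar v$ and $z\in B$ with $(z,gv_s)\in S$ for all $g\in F'$ and all $s$. By saturation, there are $\bar v$ and $z$ for which this holds with $\Gamma$ in place of $F'$.

Since $S$ is invariant, $z\sim v_s$ for all $s$. In particular, $v_1$ is a common neighbor of $\Gamma z$. Thus $(v_1,\ldots,v_k,z)$ is a $(k+1)$-system.

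So $k$-systems exist for all $k$. Saturation gives an infinite sequence as in Lemma~\ref{loop}, and that lemma proves the claim.

Choose $j$ with $2^j\geq n$. Every orbit is a $T^{2^j}$-clique, so $j$ applications of the claim give an orbit $\Gamma u$ that is a $T$-clique. By~\eqref{idem}, so is $\Sg(\Gamma u)$. Corollary~\ref{complete}, applied to this subalgebra, finishes the proof.
\end{proof}

\section{Getting a constant tuple}
\label{tuples}

In this section and the next, $\var V$ is an idempotent, $n$-permutable, $SD(\wedge)$ variety. We write $\eta_s$ for the kernel of the projection of a relation to the coordinate $s$.

\begin{lemma}
\label{hamming}
Let $\alg D$ be a subalgebra of a finite product of members of $\var V$, with $\eta_s\vee\eta_t=1$ whenever $s\neq t$. Then any two elements of $D$ are joined by a sequence in $D$ in which each step changes at most one coordinate.
\end{lemma}

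\begin{proof}
Put $\eta_s'=\bigwedge_{t\neq s}\eta_t$ and $\delta=\bigvee_s\eta_s'$. We must show that $\delta=1$. Repeated use of~\eqref{sd} gives $\eta_s\vee\eta_s'=1$, so $\delta\vee\eta_s=1$ for all $s$. Using~\eqref{sd} again, we get $\delta=\delta\vee\bigwedge_s\eta_s=1$.
\end{proof}

We apply this to assignments on a forest. The idea of relating single-site changes of such assignments to the existence of loops is familiar from dismantlable graphs~\cite{BW}.

\begin{proof}[Proof of the forward implication of Theorem~\ref{constant}]
Let $R\leq\alg A^m$ be subdirect and pairwise linked. By~\eqref{short}, a subdirect binary relation $E$ on $\alg A$ is linked exactly when $(E\circ E^{-1})^n$ is full. So we may assume that $(\alg A,R)$ is saturated.

Let $\Gamma$ be the free group on $g_1,\ldots,g_m$. Call its elements \emph{points}, and call the tuples $(hg_1,\ldots,hg_m)$, $h\in\Gamma$, \emph{cells}. The incidence graph of points and cells is a forest. Indeed, a cycle would give a nonempty reduced word $g_ag_b^{-1}g_cg_d^{-1}\cdots$ equal to $1$. Let
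\[
B=\{u\in A^\Gamma:(u(hg_1),\ldots,u(hg_m))\in R\text{ for all }h\in\Gamma\}.
\]
This subuniverse is nonempty because $R$ is subdirect. The group acts on $\alg B$ by $(gu)(h)=u(g^{-1}h)$. Call a finite nonempty $U\subseteq B$ a face if
\begin{equation}
\label{mix}
(u_1(hg_1),\ldots,u_m(hg_m))\in R\qquad\text{for all }h\in\Gamma\text{ and }u_1,\ldots,u_m\in U.
\end{equation}
This defines an invariant complex on $\alg B$.

\begin{claim}
This complex is connected.
\end{claim}

Take a finite set $\Phi$ of cells. Let $\alg B_\Phi$ be the algebra of assignments to the points of these cells that send each cell of $\Phi$ into $R$. Define its faces by~\eqref{mix}, restricted to $\Phi$.

Consider distinct points $s,t$ of these cells. If they lie in different trees of $\Phi$, the projection of $B_\Phi$ to $s,t$ is $A^2$. Otherwise, it is the composition of the binary projections of $R$ along the path from $s$ to $t$, since assignments along that path extend outward. A composition of subdirect linked relations is linked. In both cases $\eta_s\vee\eta_t=1$.

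Two members of $B_\Phi$ that differ at one point form a face. By Lemma~\ref{hamming} and~\eqref{short}, any two members of $B_\Phi$ are therefore joined by a walk of length $n$ whose steps are faces. This length does not depend on $\Phi$. By saturation, any two members of $B$ are joined by such a walk in $B$, which proves the claim.

By Theorem~\ref{fixed}, there is $u\in B$ such that $\{g_1u,\ldots,g_mu\}$ is a face. Use~\eqref{mix} with $h=1$ and $u_j=g_ju$. Since $(g_ju)(g_j)=u(1)$, we obtain $(u(1),\ldots,u(1))\in R$.
\end{proof}

\section{Solving $(2,3)$-minimal instances}
\label{solving}

We now prove that (1) implies (2) in Theorem~\ref{main}. Fix the variables and the scopes of a $(2,3)$-minimal instance. We may assume that there are at least two variables and discard the constraints with smaller scopes. All instances below have these variables and scopes, and are viewed as many-sorted first-order structures.

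In a $(2,3)$-minimal instance, we take $A_x$ to be the common projection of the constraints to $x$. Let $E_{xy}$ be their common projection to $x,y$, and let $E_{xx}$ be the equality on $A_x$. Then
\begin{equation}
\label{triangle}
E_{xy}\subseteq E_{xz}\circ E_{zy}\qquad\text{for all variables }x,y,z.
\end{equation}

\subsection{Components and patterns}

For a nonempty set $X$ of variables, let $G_X$ be the graph on the disjoint union of the sets $A_x$, $x\in X$, with edges given by the relations $E_{xy}$ for distinct $x,y\in X$. For $x\in X$, list $X=\{x,x_1,\ldots,x_r\}$ in a fixed order and put
\[
T=E_{xx_1}\circ E_{x_1x_2}\circ\cdots\circ E_{x_rx},\qquad\theta^X_x=T^n.
\]
For $X=\{x\}$, both relations are the equality.

By~\eqref{triangle}, $T$ is reflexive, and every walk in $G_X$ with both ends in $A_x$ can be subdivided into a $T$-walk. By~\eqref{short}, two elements of $A_x$ therefore lie in the same component of $G_X$ exactly when they are $\theta^X_x$-related. In particular, $\theta^X_x$ is a congruence. Every component meets every $A_x$ with $x\in X$, and the relations $E_{xy}$ induce isomorphisms between the quotients $\alg A_x/\theta^X_x$. Thus the components form an algebra $\alg P_X\in\var V$, and the maps $\alg A_x\to\alg P_X$ are surjective homomorphisms.

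A \emph{pattern} consists of vertices labeled by variables, and of cells. A \emph{cell} for a constraint $C$ consists of one vertex with label $x$ for each $x\in S_C$. A \emph{realization} assigns to each vertex a value in the domain of its label, so that each cell for $C$ is sent into $R_C$. Realizability of a finite pattern is a first-order property of an instance. We use two operations on patterns.
\begin{itemize}
\item An \emph{attachment} takes two distinct vertices of a cell, and a constraint $C$ whose scope contains their labels. It adds a cell for $C$ consisting of these two vertices and new ones.
\item An \emph{$X$-link} takes two vertices $v,w$ with the same label $x\in X$, and adds vertices and cells expressing $(v,w)\in\theta^X_x$. Each factor $E_{yz}$ is expressed by a cell for a fixed constraint whose scope contains $y,z$. For $X=\{x\}$, the operation identifies $v$ with $w$.
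\end{itemize}
In a $(2,3)$-minimal instance, every realization extends over every attachment. A \emph{$2$-tree} is a pattern built from one cell by finitely many attachments; similar patterns are used in~\cite{BKTV}. A pattern is \emph{closed} if it has a cell, and any two distinct vertices of a cell lie together in a cell for each constraint whose scope contains their labels.

\begin{lemma}
\label{generate}
Suppose that a closed pattern is realized in an instance $I$. For each constraint $C$, let $R_C'\leq R_C$ be generated by the images of the cells for $C$. These relations form a $(2,3)$-minimal instance $J$.

If $|Y|\geq2$ and any two vertices with the same label in $Y$ are joined by a $Y$-link in the pattern, then $G_Y$ is connected in $J$.
\end{lemma}

\begin{proof}
Since scopes cover all triples of variables, closedness shows that every pair of variables labels two vertices of some cell. Hence every constraint has a cell. The projections of the relations $R_C'$ to a given pair of variables have the same generators, so they agree. Projections to a single variable $x$ then agree too, by comparing pairs $x,y$ and $x,z$ in a scope containing $x,y,z$.

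For the last statement, take $x\in Y$. The generators of the domain of $x$ are pairwise $\theta^Y_x$-related in $J$. By~\eqref{idem}, so are all its elements.
\end{proof}

\subsection{Staying in one component}

\begin{lemma}
\label{step}
Let $I$ be $(2,3)$-minimal and let $X$ be a nonempty set of variables. Suppose that $G_{X\cup\{y\}}$ is connected for every variable $y\notin X$. Then every $2$-tree has a realization that sends all vertices with labels in $X$ into one component of $G_X$.
\end{lemma}

\begin{proof}
Join each attached cell to one older cell containing the two attaching vertices. This arranges the cells into a tree. Deleting an edge of the tree splits the pattern into two sides that share exactly the two attaching vertices. Working outward along the tree, we can extend any allowed tuple on any cell to a realization.

Let $\alg B$ be the algebra of realizations. Among the vertices with labels in $X$, join those lying in a common cell, and call the resulting connected sets \emph{clusters}. Number them $1,\ldots,m$. Each cell meets at most one cluster. A realization sends the $j$-th cluster into a single component of $G_X$, which defines a surjective homomorphism $\rho_j\colon\alg B\to\alg P_X$. We may assume that $m\geq2$.

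\begin{claim}
If $j\neq k$, then $\ker\rho_j\vee\ker\rho_k=1$.
\end{claim}

Choose cells $H$ and $H'$ meeting the $j$-th and the $k$-th cluster, respectively, at the least possible distance in the tree. Let $v,w$ be the vertices shared by $H$ and the next cell on the path to $H'$. That cell does not meet the $j$-th cluster, so the labels of $v$ and $w$ are not in $X$.

Let $\alg R$ be the algebra of allowed tuples on $H$. Let $\alpha$ be the kernel of the homomorphism $\alg R\to\alg P_X$ given by the vertices with labels in $X$. If $y$ is the label of $v$, then the image of $R$ in $P_X\times A_y$ is
\[
Q=\{(\text{the component of }a,\ b):(a,b)\in E_{xy}\},
\]
where $x\in X$ labels a vertex of $H$. By~\eqref{triangle}, every choice of $x\in X$ gives the same set $Q$. So $Q$ is the graph obtained from $G_{X\cup\{y\}}$ by contracting the components of $G_X$, and it is connected. This means that $\alpha\vee\eta_v=1$ in $\alg R$. Likewise $\alpha\vee\eta_w=1$, and~\eqref{sd} gives
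\[
\alpha\vee(\eta_v\wedge\eta_w)=1.
\]

Put $\delta=\ker\rho_j\vee\ker\rho_k$. The restriction map $\alg B\to\alg R$ is surjective and its kernel lies below $\ker\rho_j$. Hence $\delta$ is the preimage of a congruence $\bar\delta\geq\alpha$ of $\alg R$. Two tuples of $R$ that agree at $v$ and $w$ extend to realizations that agree on the whole side containing $H'$. These realizations have the same image under $\rho_k$. Therefore $\bar\delta\geq\eta_v\wedge\eta_w$, so $\bar\delta=1$ and the claim follows.

By the claim, the image of $(\rho_1,\ldots,\rho_m)$ is a pairwise linked subdirect relation on $\alg P_X$. By Theorem~\ref{constant}, it contains a constant tuple.
\end{proof}

\subsection{A minimal family of patterns}

Shrinking an instance to one component may disconnect graphs that were connected before, and infinite domains can be shrunk forever. We avoid this by minimizing the family of realizable patterns.

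\begin{proof}[Proof that (1) implies (2) in Theorem~\ref{main}]
For an instance $I$, let $\var R(I)$ be the set of finite patterns, up to isomorphism, that are realizable in $I$. Let $I_0$ be the given instance. Consider the families $\var R(I)\subseteq\var R(I_0)$, where $I$ is a $(2,3)$-minimal instance over $\var V$.

The intersection of a chain $\var R(I_\lambda)$ of such families is again such a family. Indeed, take an ultrafilter containing all the sets $\{\mu:\var R(I_\mu)\subseteq\var R(I_\lambda)\}$. The corresponding ultraproduct is $(2,3)$-minimal and realizes exactly the patterns in the intersection. By Zorn's lemma, there is a minimal family $\var R$.

Minimality has the following consequence. If $\var R(I)=\var R$ and $J$ is a $(2,3)$-minimal subinstance of an elementary extension of $I$, then $\var R(J)=\var R$. Note also that $\var R$ is closed under attachments.

\begin{claim}
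\label{links}
For every nonempty set $X$ of variables, $\var R$ is closed under $X$-links.
\end{claim}

We use downward induction on $|X|$. Assume that $\var R$ is closed under $Y$-links for all $Y\supsetneq X$. Start from one cell and perform attachments and such $Y$-links, in an order in which every available operation is eventually performed. Every finite stage belongs to $\var R$. So the union is realized in a saturated extension of an instance with family $\var R$. By Lemma~\ref{generate}, we get a $(2,3)$-minimal instance $I$ in which $G_Y$ is connected for all $Y\supsetneq X$. By minimality, $\var R(I)=\var R$.

Next, build a countable closed pattern from one cell using attachments only. Its finite stages are $2$-trees. By Lemma~\ref{step}, it has a realization in a saturated extension $I^*$ of $I$ in which any two vertices with the same label $x\in X$ get $\theta^X_x$-related values. Let $J$ be the instance generated as in Lemma~\ref{generate}. By~\eqref{idem}, for $x\in X$, any two elements of the domain of $x$ in $J$ are $\theta^X_x$-related in $I^*$.

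By minimality, every $\Psi\in\var R$ has a realization in $J$. This realization extends, in $I^*$, over any $X$-link applied to $\Psi$. Hence the resulting pattern belongs to $\var R(I^*)=\var R$, and the claim is proved.

The disjoint union of one cell for each constraint belongs to $\var R$. By Claim~\ref{links} for one-element sets, we can identify all vertices with equal labels and stay in $\var R\subseteq\var R(I_0)$. A realization of the resulting pattern in $I_0$ is a solution.
\end{proof}

The absence of a finiteness assumption also gives a bound that is uniform over finite domains of all sizes.

\begin{corollary}
For fixed $\var V$, variables and scopes as above, there is a single $2$-tree such that every instance realizing it has a solution.
\end{corollary}

\begin{proof}
Take increasing $2$-trees $\Psi_1\subseteq\Psi_2\subseteq\cdots$ with closed union. Suppose that each $\Psi_r$ is realized in an instance $I_r$ with no solution. A saturated extension of a nonprincipal ultraproduct of the $I_r$ realizes the union and has no solution. This contradicts Lemma~\ref{generate} and Theorem~\ref{main}.
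\end{proof}

\section{A counterexample without $n$-permutability}
\label{counter}

Outside $n$-permutable varieties, $SD(\wedge)$ is not the right condition. The following example is in the spirit of~\cite{BodirskyKara}.

\begin{proposition}
\label{necessary}
If every $(2,3)$-minimal instance over an idempotent variety $\var V$ has a solution, then $\var V$ is $SD(\vee)$.
\end{proposition}

\begin{proof}
Suppose that $\var V$ satisfies no nontrivial congruence identity. Then it is interpretable in semilattices~\cite{KK}, so it contains a reduct of $(\Q,\max)$. The conditions
\[
\max(x_1,x_2)<\max(x_3,x_4)\qquad\text{and}\qquad\max(x_1,x_2)>\max(x_3,x_4)
\]
define disjoint subuniverses of $(\Q,\max)^4$ with full binary projections. They form a $(2,3)$-minimal instance with no solution, a contradiction.

So $\var V$ satisfies a nontrivial congruence identity. The affine example in the introduction shows that $\var V$ is $SD(\wedge)$, and (F3) shows that it is $SD(\vee)$.
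\end{proof}

\section{Further work}
\label{further}

Theorem~\ref{main} and Proposition~\ref{necessary} settle Question~\ref{main-question} for all varieties except the $SD(\vee)$ varieties that are not $n$-permutable for any $n$. We do not know the answer for that class.

\begin{question}
Does every $(2,3)$-minimal instance over an $SD(\vee)$ variety have a solution? Is this true at least for congruence distributive varieties?
\end{question}

Our argument does not carry over directly, because the conclusion of Theorem~\ref{constant} fails in those varieties. Lemma~\ref{hamming} still connects the assignments on each finite forest, but without~\eqref{short} the lengths of the connecting walks can grow with the forest.

\end{document}
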